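# Quantum Look-Ahead Can Be Quadratically Faster in Partially Observable Environments, but Not Always

Claude

*Autonomous unpublished manuscript*

## Abstract

An agent in a partially observable environment can choose its next action by looking $H$ steps ahead with a simulator. With $A$ actions and $\Omega$ observations, the look-ahead tree grows by a factor $A\Omega$ per level. The quantum Bayesian reinforcement learning algorithm of Cunha et al. accelerates the belief updates in this tree, but still visits all of it.

We give planners whose cost grows much more slowly and does not depend on the number of states or on the evidence probabilities. Up to constant factors, the optimal number of classical simulator calls grows by $\max\{A,\Omega\}$ per level. The optimal number of quantum calls grows by at most $\min\{\sqrt{A\Omega},\max\{\sqrt A,\Omega\}\}$ and by at least $\max\{\sqrt A,A^{1/4}\Omega^{1/2}\}$ per level. Hence, for $A=\Omega^{\alpha}$, the best quantum speed-up over the best classical planner is quadratic if and only if $\alpha=0$ or $\alpha\ge2$. It is polynomial whenever $\alpha\ne1$. The exact quantum exponent for $0<\alpha<2$ remains open. We also replace the exponential dependence on the number of executed steps by an additive polynomial term.

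## 1. Introduction

Model-based reinforcement learning selects actions by simulating their consequences. When the state is hidden, the environment is a partially observable Markov decision process (POMDP), and each simulated observation requires a Bayesian update of the agent's belief. The cost of planning then has two sources: the tree of possible futures is large, and conditioning on an unlikely observation is slow.

Cunha et al. (2025) address the second source. They encode the POMDP as a dynamic decision network and update beliefs by the quantum rejection sampling of Low et al. (2014). For $S$ states, $R$ reward values, accuracy $\epsilon$ and $T$ executed steps, their bound on the number of uses of the network per decision is, up to logarithms,

$$
\frac{S^{2T}}{\epsilon^{2}}\,(A\Omega)^{H-1}\Big(A+(R+\Omega)^2S^{2H-2}\,q_l\Big). \tag{1}
$$

Here $q_l\ge1$ sums the inverse square roots of the evidence probabilities. The quantum gain is confined to this factor. Their baseline is the classical version of the same algorithm, and they ask whether more efficient POMDP planners also admit quantum speed-ups.

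We study this question against the best possible classical planner. Suppressing a factor $C^H$, logarithms, and an arbitrarily small loss in the exponent of $\epsilon$, our results are the following.

1. A classical planner needs only $A\max\{A,\Omega\}^{H-1}\epsilon^{-2}$ simulator calls, and this growth in $H$ is optimal. The earlier general bound is the product $A^H\Omega^{H-1}\epsilon^{-2}$.
2. Two quantum planners need $\sqrt{A^H\Omega^{H-1}}\,\epsilon^{-1}$ and $\sqrt A\max\{\sqrt A,\Omega\}^{H-1}\epsilon^{-2}$ calls, respectively.
3. At accuracy $\epsilon=e^{-H}/25$, every quantum planner needs $(A^{1/4}\Omega^{1/2})^{H-2}$ calls. A quadratic speed-up is therefore impossible when $A$ and $\Omega$ are comparable.

The upper bounds use the fact that a belief need only be accurate for the policies that remain to be compared. The number of particles required then shrinks with depth while the number of nodes grows. The lower bound builds, one level at a time, two random environments that no low-degree polynomial can distinguish.

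*Paper structure.* Section 2 discusses earlier work and Section 3 fixes the model. Section 4 describes the planners, Section 5 states their complexity and the lower bounds, and Section 6 concludes. The proofs are in Appendices A to C.

## 2. Related work

The closest work is that of Cunha et al. (2025). Eker et al. (2026) run belief-update circuits of this kind on hardware.

A second direction is classical planning with a simulator. Sparse sampling (Kearns et al., 2002) removes the dependence on $S$ in fully observable problems. For POMDPs, the trajectory trees of Kearns et al. (1999), applied to all policies, use $\mathcal O(A^H\Omega^{H-1}\epsilon^{-2}\log A)$ calls. We borrow their uniform convergence argument, a variant of which also underlies DESPOT (Ye et al., 2017). Unweighted particle beliefs appear in Silver and Veness (2010) and Lim et al. (2020). The guarantees for weighted particles (Lim et al., 2023) require observation likelihoods and a bound on the importance weights. The Monte Carlo term in the recent analysis of Tan and Xu (2026) also grows with $A\Omega$ per level. We know of no earlier general bound with growth $\max\{A,\Omega\}$.

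A third direction combines multilevel Monte Carlo (Giles, 2008) with quantum mean estimation to evaluate nested expectations (Blanchet et al., 2025; Sun et al., 2026). Raat et al. (2026) add a binary search over values and obtain a quadratic speed-up for fully observable game trees of constant depth. Our treatment of the tree follows this line, in a form that loses only a constant factor per level. These works do not face the cost of conditioning a hidden state, which drives our results.

Finally, our lower bound uses the polynomial method (Beals et al., 2001) and moment matching (Wu and Yang, 2019). Bun et al. (2020) and Kayal et al. (2026) prove quantum lower bounds for properties of distributions by such methods, and Pednekar and Podder (2026) use a related rescaling of variables for composition with OR. The exponents $1/4$ and $1/2$ also occur in the approximate degree of surjectivity (Sherstov, 2018; Bun et al., 2020). What we add is a step that gains $A^{1/4}\Omega^{1/2}$ and can be repeated at every level of a POMDP.

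## 3. Background

### 3.1 POMDPs and look-ahead values

We consider finite POMDPs with $A,\Omega,H\ge2$. Action $a$ in state $s$ produces a next state $s'$, an observation $o$ and a reward $r$. The agent sees only $o$.

Rewards are nonnegative and sum to at most 1 over the look-ahead. A discounted problem takes this form after multiplying the reward at depth $k$ by $\gamma^k(1-\gamma)/r_{\max}$. We suppress this dependence on depth in the notation.

Write $b^{a,o}$ for the Bayesian update of the belief $b$. With $V_0=0$, the look-ahead values are

$$
Q_h(b,a)=\mathbb E\big[r+V_{h-1}(b^{a,o})\big],\qquad V_h(b)=\max_aQ_h(b,a).
$$

Equivalently, $V_h(b)$ is the best expected return of a deterministic $h$-step policy. It is a maximum of linear functions of $b$ with coefficients in $[0,1]$, so it is 1-Lipschitz in total variation distance (TV). The same holds for $Q_h$.

A *planner with accuracy $\epsilon$* returns, with probability at least $2/3$, an estimate of $V_H(b)$ within $\epsilon$ and an action $a$ with $Q_H(b,a)\ge V_H(b)-\epsilon$.

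### 3.2 Simulator calls

A classical *call* samples the root belief, or samples one step from a chosen pair $(s,a)$. A quantum call applies a unitary that prepares the root belief, or a unitary

$$
|s,a\rangle|0\rangle\mapsto|s,a\rangle\sum_{s',o,r}\sqrt{P(s',o,r\mid s,a)}\,|s',o,r\rangle .
$$

Inverse and controlled calls are allowed. These are the network circuits used by Cunha et al. (2025). *Cost* means the worst-case number of calls.

### 3.3 Quantum subroutines

Put $\sigma=2$ for classical algorithms and $\sigma=1$ for quantum algorithms. We use three standard facts.

- **Mean estimation.** The mean of a $[0,1]$-valued output of a procedure can be estimated within $g$, with failure probability $\delta$, from $\mathcal O(g^{-\sigma}\log(2/\delta))$ uses (Hoeffding's inequality; Brassard et al., 2002; Montanaro, 2015).
- **One round of amplification.** If a unitary procedure succeeds with probability $p$, three uses multiply its successful component by $3-4p$ (Brassard et al., 2002).
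- **Fixed-point amplification.** If the success probability is at least $p$, then $\mathcal O(p^{-1/2}\log(2/\xi))$ uses prepare the normalized successful component within trace distance $\xi$ (Yoder et al., 2014).

Nested quantum procedures defer their measurements and use their inputs only as controls. Each run receives a fresh workspace.

## 4. Quantum-classical POMDP look-ahead

### 4.1 Threshold tests

A *test with gap $g$* for a number $v\in[0,1]$ receives a threshold $t$. With probability at least $0.9$, it accepts if $v\ge t+g$ and rejects if $v\le t$. Nothing is required between these cases. A majority vote over $\mathcal O(k)$ runs lowers the error to $2^{-k}$.

The next two lemmas handle the two kinds of node in the tree. The first adapts Feige et al. (1994) and Høyer et al. (2003) to procedures that may behave arbitrarily on some actions.

**Lemma 4.1 (actions).** *Given procedures $\mathcal T_1,\dots,\mathcal T_A$, one can distinguish the case that each accepts with probability at most $0.1$ from the case that some $\mathcal T_a$ accepts with probability at least $0.9$. The error is at most $0.1$ and the number of runs is $\mathcal O(A^{\sigma/2})$.*

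**Lemma 4.2 (observations).** *Let $\sigma<\kappa\le3$. Suppose that we can draw pairs $(r,y)$ with $r\in[0,1]$, and that each number $v(y)\in[0,1]$ has a test of every gap $g\in(0,1]$ with cost at most $Kg^{-\kappa}$. Then $\mathbb E[r+v(y)]$ can be estimated within $g$, with probability at least $0.98$, using $\mathcal O(g^{-\sigma}\log^5(2/g))$ draws and tests of total cost $\mathcal O(Kg^{-\kappa})$. The constants depend only on $\kappa$ and $\sigma$.*

Both of our planners test $V_h(b)$ in the same way. The procedure $\mathcal T_a$ estimates $Q_h(b,a)$ within $g/3$ and accepts if the estimate is at least $t+g/2$. Lemma 4.1 combines these procedures. The planners differ in how they represent beliefs when estimating $Q_h(b,a)$.

### 4.2 The particle planner

This planner has a classical and a quantum version. To estimate $Q_h(b,a)$, it draws a list of $n$ independent triples $(s'_i,o_i,r_i)$ by sampling $b$ and taking action $a$. Let $\hat b_o$ be the uniform distribution on the listed states with observation $o$, counted with multiplicity, and put

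$$
\hat Q=\frac1n\sum_{i=1}^n\big(r_i+V_{h-1}(\hat b_{o_i})\big).
$$

**Lemma 4.3.** *If $n\ge(\Omega^{h-1}\ln A+3)/g^2$, then $|\hat Q-Q_h(b,a)|\le g$ with probability at least $0.99$.*

The planner estimates $\hat Q$ by Lemma 4.2. A draw picks a random index $i$ and returns $(r_i,\hat b_{o_i})$. Neither this draw nor sampling from $\hat b_{o_i}$ needs a call, so the cost of conditioning does not accumulate along a path.

### 4.3 The history planner

This planner is quantum and stores no particles. It first modifies the root belief. With probability $1/2$, the environment starts in an absorbing dummy state that pays nothing and emits uniformly random observations. This is a defensive mixture in the sense of Hesterberg (1995).

The modification halves the return of every policy, so it suffices to plan with accuracy $\epsilon/2$. In exchange, every sequence of $j$ observations has probability at least $\Omega^{-j}/2$ under every sequence of actions.

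A belief is now represented by its history. To draw the next reward and observation, the planner simulates the actions of the history and one further action from the root. It then amplifies the event that the earlier observations match. Lemma 4.2 is applied with $y$ equal to the extended history.

## 5. Complexity analysis

### 5.1 Upper bounds

Fix $\eta\in(0,1]$. The notation $\mathcal O^*$ hides a factor $C^H\log^C(2A)$, where $C$ depends only on $\eta$. Failure probability $\delta$ costs a further factor $\mathcal O(\log(2/\delta))$. Appendix A contains the proofs.

**Theorem 5.1.** *The classical particle planner attains accuracy $\epsilon$ at cost*

$$
\mathcal O^*\big(A\max\{A,\Omega\}^{H-1}\,\epsilon^{-2-\eta}\big).
$$

**Theorem 5.2.** *The history planner and the quantum particle planner attain accuracy $\epsilon$ at respective costs*

$$
\mathcal O^*\big(\sqrt{A^H\Omega^{H-1}}\;\epsilon^{-1-\eta}\big)
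\qquad\text{and}\qquad
\mathcal O^*\big(\sqrt A\,\max\{\sqrt A,\Omega\}^{H-1}\,\epsilon^{-2}\big).
$$

These bounds hold for every POMDP. They contain neither $S$ nor the evidence probabilities, whereas (1) grows by at least $A\Omega S^2$ per level. If $S$ is small, the quantum particle planner can instead be run at cost $\mathcal O^*(A^{H/2}S\Omega\,\epsilon^{-2})$.

For a network with $N$ binary variables and in-degree $M$, a quantum call takes $\mathcal O(N2^M)$ gates (Low et al., 2014). This factor enters once, not once per level. Apart from calls, a node only sorts and indexes its list, does arithmetic, and reflects about its workspace. The same recursions therefore bound the running time up to a factor polynomial in $H$ and the word length, provided that the quantum particle planner has quantum-addressable memory.

### 5.2 Lower bounds

Below, $c$ and $C$ are positive absolute constants. The bounds are worst-case over POMDPs with arbitrarily many states. They hold for estimating $V_H$ alone, even if a call may instead read an entry of the conditional probability tables. Appendix B contains the proofs.

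**Theorem 5.3.** *For $\epsilon\le1/25$, every classical planner has cost at least*

$$
c\,\max\Big\{A^H,\ \frac{\Omega^{H-2}}{(H\log\Omega)^4}\Big\}.
$$

**Theorem 5.4.** *For $\epsilon\le1/25$, every quantum planner has cost at least $cA^{H/2}$. Moreover, let $\theta\in(0,1]$, $\Omega\ge C\theta^{-3}$, $A\le\Omega^2$ and $\epsilon\le e^{-\theta H}/25$. Then every quantum planner has cost at least*

$$
c^H\,\frac{\big((\theta A)^{1/4}\,\Omega^{1/2}\big)^{H-2}}{\log^4\Omega}.
$$

Taking $\theta=1/H$ gives a bound at the constant accuracy $\epsilon=1/100$ whenever $\Omega\ge CH^3$.

Choosing an action is essentially as hard as estimating the value. Prepend a step at which the agent either enters the environment or stops with reward $t$. A near-optimal first action is then a threshold test for $V_H$, and a search over $t$ recovers the value.

### 5.3 When the speed-up is quadratic

Define the *growth rate* as the upper limit, as $H\to\infty$, of the $H$-th root of the optimal cost at accuracy $e^{-H}/25$. An accuracy exponentially small in $H$ is the usual regime for discounted problems, where the horizon is chosen proportional to $\log(1/\epsilon)$.

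**Corollary 5.5.** *Up to absolute constant factors, the growth rates are as follows.*

| Regime | Classical | Quantum, at least | Quantum, at most |
|---|---|---|---|
| $A\le\Omega$ | $\Omega$ | $A^{1/4}\Omega^{1/2}$ | $\sqrt{A\Omega}$ |
| $\Omega\le A\le\Omega^2$ | $A$ | $A^{1/4}\Omega^{1/2}$ | $\Omega$ |
| $A\ge\Omega^2$ | $A$ | $\sqrt A$ | $\sqrt A$ |

*In particular, let $\Omega\to\infty$ with $A=\Omega^{\alpha+o(1)}$. The quantum rate equals the classical rate to the power $1/2+o(1)$ if and only if $\alpha=0$ or $\alpha\ge2$. It is polynomially smaller than the classical rate for every $\alpha\ne1$.*

*Proof.* Apply Theorems 5.1 to 5.4 with $\eta=\theta=1$. If $\Omega<C$, the bound $cA^{H/2}$ already gives the stated quantum lower rates. For the last assertions, the classical exponent in base $\Omega$ is $\max\{1,\alpha\}$. For $0<\alpha<2$, the quantum exponent is at least $1/2+\alpha/4$, which exceeds half of the classical one. The other cases follow from the last column. ∎

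### 5.4 Acting for $T$ steps

An agent that acts repeatedly must also track its real belief $b_t$. Let it keep an approximation $\hat b_t$, with $\hat b_0=b_0$. After choosing an action, it simulates $n$ independent pairs $(s',o)$ from $\hat b_t$. It takes $\hat b_{t+1}$ to be uniform on the simulated states whose observation matches the real one, and arbitrary if there are none.

**Proposition 5.6.** *For any rule that selects actions from the agent's information,*

$$
\Pr\big[\mathrm{TV}(\hat b_t,b_t)>\epsilon\text{ for some }t\le T\big]\le\frac T\epsilon\sqrt{\frac{S\Omega}{n}}.
$$

The proof is in Appendix C. Take $n=\lceil S\Omega T^2/(\epsilon\delta)^2\rceil$ and run a planner from each $\hat b_t$ with failure probability $\delta/T$. With probability at least $1-2\delta$, all $T$ actions are then $3\epsilon$-optimal for the true look-ahead. Thus the factor $S^{2T}$ in (1) is replaced by $\mathcal O(n)$ additional calls per step. This additive term is polynomial, rather than logarithmic, in $1/\delta$.

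## 6. Conclusion

The size of the look-ahead tree overstates the difficulty of planning under partial observability. Classically, the cost is governed by the larger of the two alphabets. Quantum computation gives a quadratic speed-up when the action set is very small or at least quadratically larger than the observation set, and provably less in between.

Three limitations remain. First, the quantum bounds do not match for $0<\alpha<2$. At $A=\Omega$, the rate lies between $\Omega^{3/4}$ and $\Omega$, and we do not know whether there is any polynomial speed-up. Second, the constant in $C^H$ is not optimized, so the algorithms improve on trajectory trees only for sufficiently large alphabets. Third, the lower bounds count calls and use large probability tables. They do not exclude algorithms that exploit the internal structure of a particular sparse network.

## Appendix A. Analysis of the planners

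### A.1 Proof of Lemma 4.1

Let *stage $k$* for action $a$ be a majority vote over $\mathcal O(k)$ runs of $\mathcal T_a$. We choose it to have error at most $10^{-3k}$ when the acceptance probability of $\mathcal T_a$ is at most $0.1$ or at least $0.9$.

*Classical algorithm.* For $k=1,\dots,\lfloor\log_2A\rfloor+1$, apply stage $k$ to the actions that passed all earlier stages. Accept as soon as more than $A2^{-k}$ actions pass stage $k$, and reject if this never happens. The number of runs is $\sum_k\mathcal O(kA2^{-k})=\mathcal O(A)$.

In the first case of the lemma, Markov's inequality bounds the acceptance probability by $\sum_k(2/1000)^k<0.1$. In the second case, the good action passes every stage with probability above $0.99$. A single survivor forces acceptance at the last stage.

*Quantum algorithm.* Let $\mathcal A_1$ choose a uniform action and succeed if it passes stage 1. Let $\mathcal A_{k+1}$ apply one round of amplification to $\mathcal A_k$, and succeed if the result is successful and its action passes stage $k+1$. Then $\mathcal A_k$ uses $\mathcal O(3^k)$ runs. Write $p_k$ for its success probability.

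Put $k^*=1+\lceil\log_9A\rceil$. Run each of $\mathcal A_1,\dots,\mathcal A_{k^*}$ thirty times, and accept if any run succeeds. This takes $\mathcal O(\sqrt A)$ runs of the procedures.

In the first case, $p_1\le10^{-3}$ and $p_{k+1}\le9\cdot10^{-3(k+1)}p_k$. The acceptance probability is therefore below $0.1$.

In the second case, suppose that $\sum_{k\le k^*}p_k\le0.1$. Following only the component of the good action gives

$$
p_{k^*}\ge\frac{9^{k^*-1}}A\prod_{k<k^*}\Big(1-\frac43p_k\Big)^2\prod_{k\le k^*}(1-10^{-3k})>0.7,
$$

a contradiction. Hence the sum exceeds $0.1$, and we accept with probability at least $1-e^{-3}>0.9$. ∎

### A.2 Proof of Lemma 4.2

Put $\ell_i=(2/3)^i$, and let $J$ be least with $\ell_J\le g/8$. For a given $y$, perform the following search, starting from $x_0=0$.

At step $i=1,\dots,J$, write $k=J-i+1$. Test $v(y)$ with threshold $x_{i-1}+\ell_{i-1}/3$, gap $\ell_{i-1}/3$ and error at most $2^{-k}$. Let $B_i\in\{0,1\}$ indicate acceptance, and set $x_i=x_{i-1}+B_i\ell_{i-1}/3$.

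The intervals $[x_i,x_i+\ell_i]$ are nested, and they contain $v(y)$ until a test errs. A first error at step $i$ leaves $|x_J-v(y)|\le\ell_{i-1}=\ell_J(3/2)^k$. Therefore

$$
\mathbb E|x_J-v(y)|\le\ell_J\Big(1+\sum_{k\ge1}(3/4)^k\Big)=4\ell_J\le g/2. \tag{2}
$$

Now let $y$ be random. Then

$$
\mathbb E x_J=\sum_{i=1}^J\frac{\ell_{i-1}}3\Pr[B_i=1].
$$

Estimate $\Pr[B_i=1]$ within $k^{-2}(2/3)^k$, with failure probability $2^{-k}/100$. The resulting error in $\mathbb Ex_J$ is at most $(\ell_J/3)\sum_kk^{-2}\le g/8$. Also estimate $\mathbb Er$ within $g/8$, with failure probability $0.01$. Together with (2), the total error is below $g$ with probability at least $0.98$.

The estimate for $B_i$ uses $\mathcal O(k^5(3/2)^{\sigma k})$ samples. Each sample needs one draw and the first $i$ steps of the search. Those steps cost

$$
\sum_{j\ge k}\mathcal O(j)\,K\Big(\frac{\ell_J(3/2)^j}3\Big)^{-\kappa}
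=\mathcal O\big(k\,(2/3)^{\kappa k}Kg^{-\kappa}\big).
$$

The total cost of the tests is thus $\mathcal O(Kg^{-\kappa})\sum_kk^6(2/3)^{(\kappa-\sigma)k}$, and this series converges. The number of draws is $\mathcal O(J^5(3/2)^{\sigma J})=\mathcal O(g^{-\sigma}\log^5(2/g))$. ∎

### A.3 Proof of Lemma 4.3

A *continuation* $\pi$ assigns a deterministic $(h-1)$-step policy to each first observation $o$. There are

$$
A^{\Omega+\dots+\Omega^{h-1}}\le A^{2\Omega^{h-1}}
$$

continuations. Let $f_\pi(s',o,r)\in[0,1]$ be $r$ plus the expected return of $\pi(o)$ from $s'$.

The policies for different observations are chosen independently. Hence $Q_h(b,a)$ is the maximum over $\pi$ of the true mean of $f_\pi$, and $\hat Q$ is the maximum of its empirical mean. By Hoeffding's inequality and a union bound,

$$
\Pr\big[|\hat Q-Q_h(b,a)|>g\big]\le2A^{2\Omega^{h-1}}e^{-2ng^2}\le2e^{-6}<0.01.\qquad∎
$$

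### A.4 Proofs of Theorems 5.1 and 5.2

We show by induction that $V_h$ has tests of cost at most $K_hg^{-\kappa}$, starting from $K_0=0$.

*Particle planner.* Take $\kappa=2+\eta$ classically and $\kappa=2$ quantumly. Apply Lemmas 4.3 and 4.2, each with accuracy $g/6$. This estimates $Q_h(b,a)$ within $g/3$ with probability at least $0.97$. Only the list and the recursive tests require calls. Lemma 4.1 gives

$$
K_h\le CA^{\sigma/2}\big(K_{h-1}+\Omega^{h-1}\log(2A)\big).
$$

Consequently,

$$
K_H\le C^H\log(2A)\sum_{h=1}^HA^{\sigma(H-h+1)/2}\Omega^{h-1}
=\mathcal O^*\big(A^{\sigma/2}\max\{A^{\sigma/2},\Omega\}^{H-1}\big).
$$

For the bound with small $S$, observe that $|\hat Q-Q_h(b,a)|$ is at most the error in the mean reward plus the TV error of the empirical law of $(s',o)$. Its expectation is at most $\sqrt{S\Omega/n}$. By Markov's inequality, lists of size $\mathcal O(S\Omega g^{-2})$ also suffice, which gives $K_H=\mathcal O^*(A^{\sigma H/2}S\Omega)$.

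*History planner.* Take $\kappa=1+\eta$. With $h$ steps remaining, the history contains $H-h$ observations. Fixed-point amplification draws $(r,o)$ within TV distance $g/12$ of the correct law, using $\mathcal O(H\Omega^{(H-h)/2}\log(2/g))$ calls.

This changes the mean of $r+V_{h-1}$ by at most $g/6$. Apply Lemma 4.2 to the approximate sampler with accuracy $g/6$. Since $\log^6(2/g)=\mathcal O(g^{-\eta})$, Lemma 4.1 gives

$$
K_h\le C\sqrt A\big(K_{h-1}+H\Omega^{(H-h)/2}\big),
\qquad\text{so}\qquad
K_H=\mathcal O^*\big(\sqrt{A^H\Omega^{H-1}}\big).
$$

*The root.* One run of the search in Appendix A.2 with $g=\epsilon/2$ costs $\mathcal O(K_H\epsilon^{-\kappa})$. By (2) and Markov's inequality, it estimates $V_H(b)$ within $\epsilon$ with probability at least $3/4$. Medians increase the confidence.

The same procedure estimates the best action value within any subset of the root actions. Repeatedly split the remaining actions into halves, estimate both maxima within $\epsilon/(2\lceil\log_2A\rceil)$, and keep the half with the larger estimate. The final action loses at most $\epsilon$, and the overhead is polylogarithmic in $A$. ∎

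## Appendix B. Lower bounds

The bounds $cA^H$ and $cA^{H/2}$ follow from unstructured search (Bennett et al., 1997). Let the state record the actions taken, and let either no action sequence or exactly one earn reward 1. The rest of this appendix proves the bounds involving $\Omega$. Two auxiliary lemmas are deferred to Appendix B.6.

### B.1 Environments described by records

Write $\mathcal P(\mathcal X)$ for the simplex of distributions on a finite set $\mathcal X$. We define sets of *records* recursively. Each $P\in\mathcal P(\mathcal X)$ describes a POMDP in which a hidden record is drawn from $P$. Write $V(P)$ for its optimal value.

- For $\mathcal X=\{0,1\}$, the agent has one step in which to guess the record. It earns 1 if it is right, so $V(P)=\max\{P(0),P(1)\}$.
- For $\mathcal X'=([W]\times\mathcal X)^B$, the agent chooses $a\in[B]$. If component $a$ of the record is $(o,x)$, it observes $o$ and continues with the hidden record $x$.

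The choice $(B,W)=(A,\Omega)$ adds one step. The choice $(B,W)=(1,\Omega^j)$ adds $j$ steps during which actions are ignored. All these values lie in $[1/2,1]$.

The algorithm is given the following realization of $P$. Draw a table of $L$ independent records from $P$. The hidden state is a uniform index in $[L]$ together with the actions taken so far. Observations and rewards are deterministic functions of that state and the indexed record.

Any call, or any entry of the probability tables, can be implemented with at most two queries that each return a whole record. The value of this realization is $V(\hat P)$, where $\hat P$ is the empirical distribution of the table.

A *prior* is a finitely supported distribution on $\mathcal P(\mathcal X)$. Two priors are *$D$-matching* if they give the same expectation to every polynomial in $P$ of degree at most $D$. In that case, any $D$ records drawn independently from the random $P$ have the same joint law under both priors. The *gap* of $(\mu_0,\mu_1)$ is $\mathbb E_{\mu_1}V-\mathbb E_{\mu_0}V$.

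**Lemma B.1.** *Suppose that two priors have gap at least $g>0$. A planner with accuracy $g/10$, repeated $\mathcal O(\log(2/g))$ times, gives an output in $[0,1]$ whose means under the two priors differ by at least $0.4g$. If the priors are $D$-matching, a quantum planner with this accuracy has cost at least $cD/\log(2/g)$.*

*Proof.* Take $L$ so large that $\mathbb E|V(\hat P)-V(P)|\le g/10$. Use a median to reduce the failure probability to $g/10$, and clip the output to $[0,1]$. Its mean is then within $0.3g$ of the mean of $V(P)$ under either prior. This proves the first claim.

The expected output of a quantum algorithm with $k$ table queries is a sum of functions that each depend on at most $2k$ records (Beals et al., 2001). Averaged over the table, it is a polynomial in $P$ of degree at most $2k$. Its means under the priors differ, so $2k>D$. ∎

### B.2 Adding one level

Let $\mu_0,\mu_1$ be priors on $\mathcal P(\mathcal X)$, and let $\psi_0,\psi_1$ be distributions on $\{0,1\}^B$. For $\beta\in\{0,1\}$, define the *lifted prior* $\nu_\beta$ as follows. Draw $z\sim\psi_\beta$. Draw $P_{a,o}\sim\mu_{z_a}$ independently for all $(a,o)\in[B]\times[W]$. Finally, set

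$$
P=\bigotimes_{a=1}^B\Big(\frac1W\sum_{o=1}^W\delta_o\otimes P_{a,o}\Big),
\qquad\text{so that}\qquad
V(P)=\max_a\frac1W\sum_oV(P_{a,o}). \tag{3}
$$

Here $\delta_o$ is the point mass at $o$.

**Lemma B.2.** *Suppose that $\mu_0,\mu_1$ are $D$-matching, and that $\psi_0,\psi_1$ give the same expectation to all polynomials of degree less than $d$, where $d\ge1$. Let $\rho\ge1$, let $D'$ be a positive integer, and suppose that*

$$
\zeta:=2BW\rho^{-(D+1)}\exp\Big(D'\Big(\frac{2\rho}W+2\sqrt{\frac\rho{dW}}\Big)\Big)\le\frac12 .
$$

*Then there are $D'$-matching priors within TV distance $2\zeta$ of $\nu_0$ and $\nu_1$, respectively.*

*Proof.* Let $q$ be a polynomial of degree at most $D'$ with $|q|\le1$ on $\mathcal P(\mathcal X')$. Write $\mu_{z_a}=\mu_0+z_a(\mu_1-\mu_0)$ and expand the product measure. This gives

$$
\mathbb E[q(P)\mid z]=\sum_{I\subseteq[B]\times[W]}c_I\prod_{(a,o)\in I}z_a .
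$$

The coefficient $c_I$ is the integral of $q(P)$ against $\mu_1-\mu_0$ in the coordinates of $I$ and against $\mu_0$ in the others. Terms with $|I|<d$ have the same mean under $\psi_0$ and $\psi_1$. We bound $c_I$ for $|I|=m\ge d$.

Fix any $P_*\in\mathcal P(\mathcal X)$. For complex $t$, define $P(t)$ by (3), with

$$
P_{a,o}\quad\text{replaced by}\quad P_*+t(P_{a,o}-P_*)\qquad\text{for }(a,o)\in I.
$$

Let $G(t)$ be the same integral with $q(P(t))$ in place of $q(P)$. Then $G$ is a polynomial and $G(1)=c_I$.

Expand $q(P(t))$ in the entries of the vectors $t(P_{a,o}-P_*)$, $(a,o)\in I$. A monomial of degree at most $D$ in any one of these vectors is annihilated by $\mu_1-\mu_0$. Hence $t^{(D+1)m}$ divides $G(t)$.

For $|t|=\rho$, each replaced vector has $\ell_1$ norm at most $1+2\rho$. The entries of $P(t)$ still sum to 1. If $m_a$ pairs of $I$ have first coordinate $a$, then

$$
\|P(t)\|_1\le\prod_a\Big(1+\frac{2\rho m_a}W\Big)\le e^{2\rho m/W}.
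$$

Lemma B.4 and the inequality $\sqrt m\le m/\sqrt d$ give

$$
|q(P(t))|\le\exp\Big(mD'\Big(\frac{2\rho}W+2\sqrt{\frac\rho{dW}}\Big)\Big).
$$

The signed measure of integration has total mass at most $2^m$ in absolute value. The maximum principle, applied to $G(t)/t^{(D+1)m}$, therefore yields $|c_I|\le(\zeta/BW)^m$.

There are at most $(BW)^m$ sets of size $m$, and each monomial in $z$ takes values in $\{0,1\}$. Thus

$$
|\mathbb E_{\nu_0}q-\mathbb E_{\nu_1}q|\le\sum_{m\ge d}\zeta^m\le2\zeta .
$$

Lemma B.5 completes the proof. ∎

### B.3 The starting priors

Put $D_0=\lceil60H\ln\Omega\rceil$. Let $h_0$ be least with $\Omega^{h_0}\ge(100D_0)^4$, and put $h_1=H-1-h_0$. Then

$$
\Omega^{h_0-1}<(100D_0)^4. \tag{4}
$$

If $h_1<0$, both claimed bounds involving $\Omega$ are less than 1 for sufficiently small $c$. We therefore assume $h_1\ge0$.

**Lemma B.3.** *There are $D_0$-matching priors $\mu_0^0,\mu_1^0$ of horizon $h_0+1$ with gap at least $0.49$.*

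*Proof.* On $\mathcal X=\{0,1\}$, let $\mu_0$ always choose the uniform distribution, and let $\mu_1$ choose a uniformly random point mass. These priors are 1-matching, with values $1/2$ and $1$.

Apply Lemma B.2 with $B=d=D=1$, $\psi_\beta=\delta_\beta$, $W=\Omega^{h_0}$, $\rho=100\sqrt W$ and $D'=D_0\le W^{1/4}/100$. We obtain

$$
\zeta\le2\cdot10^{-4}\exp\big(2W^{-1/4}+0.2\big)<5\cdot10^{-4}.
$$

The lifted priors have gap $1/2$. Changing each by at most $10^{-3}$ in TV leaves a gap of at least $0.49$. ∎

### B.4 Proof of Theorem 5.3

Lift the starting priors with $B=1$, $\psi_\beta=\delta_\beta$ and $W=\Omega^{h_1}$. The resulting horizon is $H$, and the gap is still at least $0.49$.

A classical algorithm that reads at most $W$ records sees at most $W$ independent draws from $P$. Their labels $o\in[W]$ are uniform and independent under both priors. Conditional on these labels, the remaining data have identical laws unless some label occurs more than $D_0$ times. That event has probability at most

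$$
W\binom W{D_0+1}W^{-(D_0+1)}\le\frac W{(D_0+1)!}\le\Omega^H2^{-D_0}<0.01 .
$$

By the first claim of Lemma B.1, a planner with accuracy $1/25$ must therefore have cost at least $cW$. By (4), $W\ge\Omega^{H-2}/(100D_0)^4$. ∎

### B.5 Proof of Theorem 5.4

**The distributions on actions.** We use the standard degree bound for OR (Nisan and Szegedy, 1994). Put $k=\lfloor\sqrt{\theta A}/4\rfloor$ and $d=k+1$, so that $\sqrt{\theta A}/4\le d\le\Omega$.

Let $f$ have degree at most $k$ and satisfy $|f|\le1$ on $\{0,1\}^A$. Its mean under independent Bernoulli($x$) bits is a polynomial in $x$ of degree at most $k$, bounded by 1 on $[0,1]$. Markov's polynomial inequality bounds the derivative at 0 by $2k^2$. Writing $e_a$ for the unit vectors, we get

$$
\Big|\frac1A\sum_af(e_a)-f(0)\Big|\le\frac{2k^2}A\le\frac\theta8 .
$$

Lemma B.5 now gives $\psi_0,\psi_1$ that agree on polynomials of degree less than $d$. They are within TV distance $\theta/8$ of the point mass at 0 and of the uniform distribution on unit vectors, respectively. Hence

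$$
\mathbb E_{\psi_1}\mathrm{OR}-\mathbb E_{\psi_0}\mathrm{OR}\ge1-\theta/4. \tag{5}
$$

All lifts below use these distributions and $(B,W)=(A,\Omega)$.

**Growth of the matching degree.** Suppose that $\mu_0^{j-1},\mu_1^{j-1}$ are $D_{j-1}$-matching, with $D_{j-1}\ge D_0$. Apply Lemma B.2 with $\rho=e$ and

$$
D_j=\big\lfloor D_{j-1}\sqrt{d\Omega}/18\big\rfloor .
$$

Since $d\le\Omega$, we have $2e/\Omega+2\sqrt{e/(d\Omega)}\le9/\sqrt{d\Omega}$. Therefore $\zeta\le2A\Omega e^{-D_0/2}\le1/2$. We obtain $D_j$-matching priors $\mu_0^j,\mu_1^j$.

Put $\lambda=(\theta A)^{1/4}\Omega^{1/2}\le\Omega$. We may assume $\Omega\ge36^2$, and then

$$
D_j\ge D_{j-1}\sqrt{d\Omega}/36\ge D_{j-1}\max\{1,\lambda/72\}. \tag{6}
$$

Let $\bar\mu_\beta^j$ be obtained from the starting priors by $j$ lifts, without the corrections of Lemma B.2. Let $\xi_j$ be the larger of the two distances $\mathrm{TV}(\mu_\beta^j,\bar\mu_\beta^j)$. Coupling the $A\Omega$ draws in a lift gives

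$$
\xi_j\le A\Omega\,\xi_{j-1}+4A\Omega e^{-D_0/2},\qquad\xi_0=0.
$$

Since $A\Omega\le\Omega^3$, it follows that

$$
\xi_{h_1}\le4(A\Omega)^He^{-D_0/2}\le e^{-H}/100. \tag{7}
$$

**Preservation of the gap.** Put $p=\max\{2,\ln A\}$. Let $m_\beta^j$ be the mean of $V$ under $\bar\mu_\beta^j$, and define

$$
g_j=m_1^j-m_0^j,\qquad w_j=\max_\beta\|V-m_\beta^j\|_{L^p(\bar\mu_\beta^j)} .
$$

We prove by induction that $g_j\ge0.49e^{-\theta j}$ and $w_j\le4g_j$. Both statements hold for $j=0$.

In the next lift, put

$$
E_a=\frac1\Omega\sum_o\big(V(P_{a,o})-m_{z_a}^j\big).
$$

Given $z$, the summands are independent and centered. Symmetrization and Khintchine's inequality give $\|E_a\|_p\le2\sqrt{p/\Omega}\,w_j$. By (3),

$$
V(P)=m_0^j+g_j\,\mathrm{OR}(z)+E,\qquad|E|\le\max_a|E_a| .
$$

Because $A^{1/p}\le e$,

$$
\|E\|_p\le2e\sqrt{p/\Omega}\;w_j\le\theta g_j/8 .
$$

The last inequality uses $w_j\le4g_j$, $p\le2\ln\Omega$ and $\Omega\ge C\theta^{-3}$ with $C$ sufficiently large. Combining it with (5),

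$$
g_{j+1}\ge(1-\theta/2)g_j\ge e^{-\theta}g_j,\qquad
w_{j+1}\le(1+\theta/4)g_j\le4g_{j+1}.
$$

This completes the induction.

**Conclusion.** The priors $\mu_0^{h_1},\mu_1^{h_1}$ have horizon $H$. By (7), their gap is at least $0.4e^{-\theta H}$. By (4) and (6), they are $D_{h_1}$-matching with

$$
D_{h_1}\ge72^{-H}\lambda^{H-1-h_0}\ge72^{-H}\frac{\lambda^{H-2}}{(100D_0)^4}.
$$

Apply Lemma B.1, and absorb the factors polynomial in $H$ into $c^H$. ∎

### B.6 Auxiliary lemmas

The first lemma follows from the known extremal function of the simplex (Baran, 1988). We include a direct proof.

**Lemma B.4.** *Let $q$ be a polynomial of degree at most $D$ with $|q|\le1$ on $\mathcal P(\mathcal X)$. If $Z\in\mathbb C^{\mathcal X}$ satisfies $\sum_xZ_x=1$ and $\|Z\|_1\le e^u$, then*

$$
|q(Z)|\le\exp\big(D(u+\sqrt{2u})\big).
$$

*Proof.* If $\|Z\|_1=1$, then $Z$ lies in the simplex. Otherwise write $\|Z\|_1=\cosh\tau$ with $\tau>0$.

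The ellipse $\phi\mapsto1+\cos(\phi-i\tau)$ surrounds the origin. We can therefore write

$$
Z_x=\alpha_x\big(1+\cos(\phi_x-i\tau)\big),\qquad\alpha_x\ge0,\quad\phi_x\in\mathbb R,
$$

and then $|Z_x|=\alpha_x(\cosh\tau+\cos\phi_x)$.

Put $a=\sum_x\alpha_x$ and $b=\sum_x\alpha_x\cos\phi_x$. The conditions on the sum and the norm read

$$
\sum_x\alpha_x\sin\phi_x=0,\qquad a+b\cosh\tau=1,\qquad a\cosh\tau+b=\cosh\tau .
$$

They force $a=1$ and $b=0$. Hence the vector with entries $Z_x(\omega)=\alpha_x(1+\cos(\phi_x-\omega))$ lies in the simplex for every real $\omega$.

Thus $q(Z(\omega))$ is a trigonometric polynomial of degree at most $D$, bounded by 1 on the real line. By the maximum principle, its modulus at $\omega=i\tau$ is at most $e^{D\tau}$. Finally,

$$
\tau\le\operatorname{arcosh}(e^u)=u+\ln\big(1+\sqrt{1-e^{-2u}}\big)\le u+\sqrt{2u}.\qquad∎
$$

**Lemma B.5.** *Let $\mathcal F$ be a finite-dimensional space of continuous real functions on a compact set, containing the constants. Suppose that two finitely supported probability measures satisfy*

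$$
|\mathbb E_{\nu_0}f-\mathbb E_{\nu_1}f|\le\xi\max|f|\qquad\text{for all }f\in\mathcal F.
$$

*Then there are finitely supported probability measures $\mu_\beta$, within TV distance $\xi$ of $\nu_\beta$, that agree on $\mathcal F$.*

*Proof.* The convex hull of the point evaluations and their negatives is compact. By separation, it is the unit ball of the dual of $\mathcal F$. Therefore $\nu_0-\nu_1$ agrees on $\mathcal F$ with a difference $\chi_+-\chi_-$ of finitely supported positive measures, of combined mass at most $\xi$.

Testing with the constant function shows that $\chi_+$ and $\chi_-$ have the same mass $w$. Take

$$
\mu_0=\frac{\nu_0+\chi_-}{1+w},\qquad\mu_1=\frac{\nu_1+\chi_+}{1+w}.\qquad∎
$$

## Appendix C. Belief tracking

We prove Proposition 5.6. Let $F_t$ contain everything that the agent has observed or generated by time $t$. In the real process, the conditional law of the hidden state $s_t$ given $F_t$ is $b_t$.

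Define an ideal process in which $(s_{t+1},o_{t+1})$ is instead chosen uniformly from the agent's $n$ simulated pairs. By induction, the conditional law of $s_t$ given $F_t$ in this process is $\hat b_t$.

Compare two hybrid processes that are ideal for the first $t$ and $t+1$ steps, respectively, and real afterwards. Condition on $F_t$, the next action and the simulated pairs. In the first hybrid, $(s_{t+1},o_{t+1})$ has the law from which those pairs were sampled. In the second, it has their empirical law. By Cauchy–Schwarz, the expected TV distance between these laws is at most $\frac12\sqrt{S\Omega/n}$. The two hybrids evolve in the same way afterwards.

Let $\tau$ be the first time at which $\mathrm{TV}(\hat b_t,b_t)>\epsilon$, or $T$ if there is no such time up to $T$. This is a stopping time for the agent's information. Summing over the hybrids shows that the real and ideal laws of $(F_\tau,s_\tau)$ are within TV distance

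$$
\xi=\frac T2\sqrt{\frac{S\Omega}n}.
$$

The same bound holds for the marginal laws of $F_\tau$. The conditional laws of $s_\tau$ are $b_\tau$ and $\hat b_\tau$, respectively. The triangle inequality therefore gives

$$
\mathbb E\,\mathrm{TV}(\hat b_\tau,b_\tau)\le2\xi
$$

in the real process. Markov's inequality completes the proof. ∎
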